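\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}
\title{Bounds for Size and Energy of Codes of Given Minimum and Maximum Distances without the Strengthened Krein Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova bounded the size and the energy of $q$-ary codes of length $n$ with distances between $d$ and $D$, using polynomials of degree $2k$ and assuming a strengthened Krein condition. We show that for fixed $q$ and $k\ge4$ their hypotheses cannot be met when $n$ is large. We prove both bounds for every $q$ and $k$, on a larger range of parameters, with the Krein condition replaced by one explicit inequality. For binary codes this inequality reads $d+D\ge n+1$, and for $k\ge2$ it is necessary and sufficient for the feasibility of the Levenshtein-type polynomial. For $q\ge3$ it is sharp up to at most one pair $(d,D)$ for each $k$ and each value of $D-d$.
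\end{abstract}

\section{Introduction}

Fix an alphabet $F_q$ with $q\ge2$ letters. To two words $u,v\in F_q^n$ at Hamming distance $z$ we attach the inner product
\[ \langle u,v\rangle=1-\frac{2z}{n}\in T_n:=\Big\{-1+\frac{2i}{n}:\ i=0,1,\dots,n\Big\}. \]
Let $\mathcal A_q(n,\ell,s)$ be the largest size of a code $C\subset F_q^n$ whose distinct words have inner products in $[\ell,s]$, that is, distances between $d:=n(1-s)/2$ and $D:=n(1-\ell)/2$.

\begin{definition}
A function $h$ on $[-1,1)$ is absolutely monotone if $h^{(i)}\ge0$ for all $i\ge0$. The $h$-energy of $C$ is $\sum_{u,v\in C,\,u\ne v}h(\langle u,v\rangle)$. Its minimum over codes of size $M$ with all inner products at least $\ell$ is denoted by $\mathcal E_h(n,M,\ell)$.
\end{definition}

For a polynomial $f$, let $f_i$ be its coefficients in the normalized Krawtchouk basis $\{Q_i\}$. We write $f\in F_\ge$ if $f_0>0$ and all $f_i\ge0$, and $f\in F_>$ if $f_i>0$ for all $i\le\deg f$. The linear programming bounds of Delsarte \cite{Del} and Yudin \cite{Y} state that
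\begin{align}
\mathcal A_q(n,\ell,s)&\le f(1)/f_0 &&\text{if $f\in F_\ge$ and $f\le0$ on $[\ell,s]$,}\label{LP1}\\
\mathcal E_h(n,M,\ell)&\ge M(Mg_0-g(1)) &&\text{if $g_i\ge0$ for $i\ge1$ and $g\le h$ on $[\ell,1)$.}\label{LP2}
\end{align}

For $\ell=-1$, the best polynomials of bounded degree were found by Levenshtein \cite{Lev98} for \eqref{LP1}, and by Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite{DCC} for \eqref{LP2}. For $\ell>-1$, Helleseth, Kl\o ve, and Levenshtein \cite{HKL} treated \eqref{LP1} in degree two. A polynomial $f_{2k}^{n,\ell,s}$ of any even degree $2k$ was constructed in \cite{B}, following the spherical case \cite{Sph}. The main result of \cite{B}, Theorem 5.2, derives from it a size bound and an energy bound. It assumes
\begin{equation}\label{window}
t_{k+1,1}^{1,0}<\ell<t_{k,1}^{1,0},\qquad t_{k,k}^{1,0}<s<t_{k,k}^{1,\ell}
\end{equation}
(the notation is recalled below), two auxiliary inequalities, and the $(k,\ell)$-strengthened Krein condition
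\begin{equation}\label{Krein}
(t-\ell)Q_i^{1,\ell}(t)Q_j^{1,\ell}(t)\in F_>,\qquad 0\le i,j\le k,\quad (i,j)\ne(k,k).
\end{equation}
These hypotheses have been examined by computer for small lengths \cite{Two}. The recent extension to interval-avoiding spherical codes \cite{BCDG} also rests on Krein-type assumptions, and on a further positivity assumption for the energy. We know of no earlier general criterion that avoids them.

In this paper we replace \eqref{Krein} by the single inequality $a+\beta\xi\ge0$, where $a,\beta,\xi$ are explicit rational functions of $\ell$ and $s$ (Theorem \ref{main}). The auxiliary inequalities are not needed. The range of $\ell$ extends to $-1<\ell<t_{k,1}^{1,0}$, and on the added part our inequality holds automatically. We also show that the energy bound needs no hypothesis beyond $f_{2k}^{n,\ell,s}\in F_\ge$. The gain is substantial, since for fixed $q$ and $k\ge4$ the hypotheses of \cite[Theorem 5.2]{B} are never satisfied when $n$ is large.

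Some condition must remain, as the size bound is false without one. Ours is exact for $q=2$ and $k\ge2$. For $q\ge3$ it may miss one pair $(d,D)$ for each $k$ and $D-d$, and we have not closed this gap. Our results concern bounds of a given degree at finite length. We claim no improvement of asymptotic rates, for which see \cite{OAI,Sal}.

Sections \ref{s2} and \ref{s3} set up the polynomials and their parameters. Section \ref{s4} proves the positivity criterion, mainly by a discrete comparison argument of Sturm type. The bounds are derived in Section \ref{s5}, their sharpness is studied in Section \ref{s6}, and Section \ref{s7} contains examples.

\section{Krawtchouk and adjacent polynomials}\label{s2}

Let $K_i^{(n,q)}(z)$ be the coefficient of $w^i$ in $(1+(q-1)w)^{n-z}(1-w)^z$. With $z=n(1-t)/2$, put
\[ r_i=(q-1)^i\binom ni,\qquad Q_i(t)=\frac{K_i^{(n,q)}(z)}{r_i},\qquad S_j=\sum_{i=0}^jr_i. \]
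The $Q_i$ are orthogonal for the probability measure $\mu_n$ under which $x:=n(1+t)/2$ is binomial with parameters $n$ and $1/q$. Products of the $Q_i$ have nonnegative Krawtchouk coefficients. The adjacent polynomials $Q_j^{1,0}=S_j^{-1}\sum_{i\le j}r_iQ_i$ are orthogonal for $(1-t)\,d\mu_n$, and their zeros are denoted by $t_{j,1}^{1,0}<\dots<t_{j,j}^{1,0}$ (see \cite{Lev98}).

Throughout,
\[ N=n-1,\qquad \gamma=q-1,\qquad c=q-2,\qquad \theta=qx-N. \]
We view a polynomial as a function of $t$, $x$, or $\theta$, as convenient. The arguments $\ell$, $s$, $\alpha_i$, and $1$ always denote values of $t$, and ``monic'' refers to $\theta$ unless stated otherwise.

Let $\chi_1,\dots,\chi_N$ be independent random variables, each equal to $\gamma$ with probability $1/q$ and to $-1$ otherwise. Then
\begin{equation}\label{chi}
\E\chi_i=0,\qquad \chi_i^2=\gamma+c\chi_i .
\end{equation}
Let $x$ be the number of $\chi_i$ equal to $\gamma$, so that $\theta=\chi_1+\dots+\chi_N$. Then $\int W\cdot(1-t)\,d\mu_n=(2\gamma/q)\,\E W$ for every polynomial $W$. If $e_j$ is the $j$th elementary symmetric function, the monic adjacent polynomials are
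\begin{equation}\label{pj}
p_j=j!\,e_j(\chi_1,\dots,\chi_N)=j!\,K_j^{(N,q)}(z-1)=j!\sum_{i=0}^jr_iQ_i .
\end{equation}
They satisfy
\begin{equation}\label{rec}
p_{j+1}=(\theta-jc)p_j-b_jp_{j-1},\qquad b_j=\gamma j(N-j+1),
\end{equation}
and $\|p_j\|^2:=\E p_j^2=b_1\cdots b_j$. Let $\mathcal K$ be the cone of nonnegative combinations of $p_0,\dots,p_N$. By \eqref{pj}, every nonzero element of $\mathcal K$ lies in $F_>$.

Put $v_j=p_j\,(N-j)!/N!=\E[\chi_1\cdots\chi_j\mid x]$. For $i+j\le N$ define
\begin{equation}\label{phi}
\varphi_{i,j}:=\sum_{l=0}^i\binom il c^{i-l}\gamma^lv_{i+j-l}
=\E[\chi_1^2\cdots\chi_i^2\,\chi_{i+1}\cdots\chi_{i+j}\mid x].
\end{equation}
This is a polynomial of degree at most $i+j$. For $i+j<N$ we have
\begin{align}
\varphi_{i+1,j}&=\gamma\varphi_{i,j}+c\varphi_{i,j+1},\label{R1}\\
(\theta-ic)\varphi_{i,j}&=(N-i-j)\varphi_{i,j+1}+j\varphi_{i+1,j-1}+i\gamma\varphi_{i-1,j+1}.\label{R2}
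\end{align}
The first identity is \eqref{chi}. For the second, multiply the monomial in \eqref{phi} by $\chi_1+\dots+\chi_N$ and use $\chi^3=\gamma\chi+c\chi^2$. Both hold for $x=0,\dots,N$, hence as polynomial identities.

For a polynomial $W$, write $\Phi_W(i,j)=\E[W\varphi_{i,j}]$.

\begin{lemma}\label{termwise}
Let $\deg W\le m$ and $\Phi_W(i,m-i)\ge0$ for $0\le i\le m$. Then $p_lW\in\mathcal K$ whenever $m\le l\le N-\deg W$.
\end{lemma}

{\it Proof.} By orthogonality, $\Phi_W(0,j)=0$ for $j>m$. Hence \eqref{R1} and induction on $i$ give $\Phi_W(i,j)\ge0$ whenever $i+j\ge m$. The coefficient of $p_r$ in $p_lW$ is a positive multiple of
\[ \E[We_l\,\chi_1\cdots\chi_r]=\sum_{|I|=l}\E\Big[W\chi_1\cdots\chi_r\prod_{i\in I}\chi_i\Big]. \]
Each summand equals some $\Phi_W(i,j)$ with $i+j=|I\cup\{1,\dots,r\}|\ge m$. \hfill$\Box$

\section{Construction of Levenshtein-type polynomials}\label{s3}

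\begin{definition}
A triple $(k,\ell,s)$ with $k\ge1$, $\ell\in T_n$, and $s$ real is admissible if
\[ -1<\ell<t_{k,1}^{1,0},\qquad t_{k,k}^{1,0}<s<1. \]
\end{definition}

Fix an admissible triple and put $\kappa=k-1$. The point $x=1$ lies to the left of the zeros of $p_k$, and there $v_k=(-1)^k(1-qk/N)$. Therefore
\begin{equation}\label{Nbig}
N>qk .
\end{equation}

Let $\theta_\ell<0<\theta_s$ be the values of $\theta$ at $\ell$ and $s$, and set
\[ \theta^+=\theta_s,\quad \theta^-=-\theta_\ell,\quad \Theta=\theta^++\theta^-,\quad \sigma=\theta^+-\theta^-=2n\gamma+2-q(d+D). \]
The ratios $\omega^+=p_k(s)/p_{k-1}(s)$ and $\omega^-=-p_k(\ell)/p_{k-1}(\ell)$ are positive. Our parameters are
\begin{gather}
\tilde b=\frac{\Theta}{1/\omega^++1/\omega^-},\qquad \tilde a=\theta^+-\frac{\tilde b}{\omega^+},\qquad \tau=\frac{\omega^++\omega^-}{\Theta},\notag\\
a=kc-\tilde a,\qquad \beta=1-\frac{\tilde b}{b_k}<1,\qquad \xi=\sigma-\tilde a=\sigma+a-kc.\label{param}
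\end{gather}
With $A=\tilde b/\omega^+$ and $B=\tilde b/\omega^-$, the definitions give $A+B=\Theta$ and
\begin{equation}\label{AB}
A=\theta^+-\tilde a=\theta^-+\xi,\qquad B=\theta^-+\tilde a=\theta^+-\xi,\qquad \omega^+=\tau B,\qquad\omega^-=\tau A .
\end{equation}

\subsection{The polynomials and the quadrature formula}

Following the classical construction of quadratures with two prescribed nodes \cite{Gol}, we consider
\begin{equation}\label{P}
P:=(\theta-\tilde a)p_k-\tilde b\,p_{k-1}=p_{k+1}+ap_k+\beta b_kp_{k-1}.
\end{equation}
By \eqref{AB}, it vanishes at $\ell$ and $s$. Put
\[ R:=\frac{P}{(\theta-\theta_\ell)(\theta-\theta_s)},\qquad f:=PR=(\theta-\theta_\ell)(\theta-\theta_s)R^2 . \]
The next lemma is essentially \cite[Theorems 4.4 and 4.5]{B}, with fewer hypotheses.

\begin{lemma}\label{quad}
The zeros of $P$ are $\ell=\alpha_0<\alpha_1<\dots<\alpha_k=s$. There are positive numbers $w_0,\dots,w_k$, $\rho_0,\dots,\rho_k$ and a real number $\rho_{k+1}$ such that
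\begin{align}
\E W&=\sum_{i=0}^kw_iW(\alpha_i)&&(\deg W\le2k-1),\label{Q1}\\
\int W\,d\mu_n&=\rho_{k+1}W(1)+\sum_{i=0}^k\rho_iW(\alpha_i)&&(\deg W\le2k).\label{Q2}
\end{align}
\end{lemma}

{\it Proof.} Since $\tilde b>0$, Favard's theorem shows that $p_0,\dots,p_k,P$ are the first monic orthogonal polynomials of some probability measure $\tilde\nu$ with infinite support. So the zeros of $P$ are real, simple, and separated by those of $p_k$. Thus $\ell$ and $s$ are the extreme ones.

Both $\tilde\nu$ and $\E$ annihilate $p_1,\dots,p_k$ and $\theta p_k,\dots,\theta^{k-1}p_k$, so they agree up to degree $2k-1$. The Gauss rule for $\tilde\nu$ now gives \eqref{Q1}. Applying \eqref{Q1} to $(W-W(1))/(1-t)$ gives \eqref{Q2}, with $\rho_i=2\gamma w_i/(q(1-\alpha_i))$ for $i\le k$. \hfill$\Box$\smallskip

By \eqref{P}, $R$ is orthogonal to all polynomials of degree at most $k-2$ for the signed measure $(t-\ell)(s-t)(1-t)\,d\mu_n$. Hence $f$ is a positive multiple of the polynomial $f_{2k}^{n,\ell,s}$ of \cite{B}. If $f_0\ne0$, then \eqref{Q2}, applied to $f$ and to $P$, and \eqref{pj} give
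\begin{equation}\label{L}
L_{2k}(n,\ell,s):=\frac{f(1)}{f_0}=\frac1{\rho_{k+1}}=\frac{k(k+1)S_{k+1}+akS_k+\beta b_kS_{k-1}}{k(k+1)+ak+\beta b_k}.
\end{equation}
Comparing sums of zeros shows that $\theta R=p_k+\xi p_{k-1}+\cdots$. Therefore
\begin{equation}\label{two}
\E f=\beta\|p_k\|^2,\qquad \E[\theta f]=(a+\beta\xi)\|p_k\|^2 .
\end{equation}

The polynomials $Q_j^{1,\ell}$ in \eqref{Krein} are orthogonal for $(t-\ell)(1-t)\,d\mu_n$ and equal $1$ at $t=1$. The product $(t-\ell)Q_j^{1,\ell}$ is proportional to $p_{j+1}-\big(p_{j+1}(\ell)/p_j(\ell)\big)p_j$, and $t_{k,k}^{1,\ell}$ denotes its largest zero for $j=k$. By \eqref{P},
\begin{equation}\label{ratios}
\frac{p_{k+1}(s)}{p_k(s)}=-a-\frac{\beta b_k}{\omega^+},\qquad \frac{p_{k+1}(\ell)}{p_k(\ell)}=-a+\frac{\beta b_k}{\omega^-}.
\end{equation}
Since $p_{k+1}/p_k$ increases on $(t_{k,k}^{1,0},\infty)$, the inequality $\beta\ge0$ is equivalent to $s\le t_{k,k}^{1,\ell}$.

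\subsection{Inequalities for the parameters}

\begin{lemma}\label{small}
If $\sigma\le c$, or if $k\ge3$ and $\sigma\le2c$, then $a\ge0$ and $\xi\ge0$.
\end{lemma}

{\it Proof.} The triple $(j,\ell,s)$ is admissible for $1\le j\le k$. In this proof and the next we mark its parameters by the index $j$. Thus $\xi_1=0$, $a_1=c-\sigma$, and $\tilde b_1=\theta^+\theta^-$. By \eqref{rec},
\begin{equation}\label{omrec}
\omega_{j+1}^\pm=\theta^\pm\mp jc-b_j/\omega_j^\pm\qquad(j<k).
\end{equation}
Adding these two equations gives $1-\tau_{j+1}=b_j/\tilde b_j>0$. By \eqref{AB}, the first equation then reads
\[ \tau_{j+1}(\theta^+-\xi_{j+1})=\theta^+-jc-(1-\tau_{j+1})(\theta^+-jc+a_j). \]
Consequently,
\[ \xi_{j+1}=jc+\frac{1-\tau_{j+1}}{\tau_{j+1}}\,a_j,\qquad a_{j+1}=\xi_{j+1}+(j+1)c-\sigma . \]
So $a_j\ge0$ and $\sigma\le2c$ imply $\xi_{j+1}\ge0$ and $a_{j+1}\ge0$. This settles the case $\sigma\le c$.

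Now let $k\ge3$ and $c<\sigma\le2c$, so that $c>0$. It suffices to prove $a_2\ge0$. The polynomial $p_3$ equals $2cb_1>0$ at $\theta=0$ and $c(b_1-b_2)<0$ at $\theta=c$. Its middle $\theta$-zero therefore lies in $(0,c)$, and the product of the other two is less than $-2b_1$. Hence $\theta^+\theta^->2b_1$ and $\tau_2>1/2$. It follows that $a_2\ge(3c-\sigma)+(c-\sigma)\ge0$. \hfill$\Box$

\begin{lemma}\label{ineq}
Let $k\ge2$, $\beta\ge0$, and $a+\beta\xi\ge0$. Then $\theta_s\le\gamma N$ and $\xi\ge-\kappa c$. If, in addition, $a<0$ or $\xi<0$, then
\[ 0<kc+\xi<\theta_s\qquad\text{and}\qquad |a+\xi|\le kc . \]
\end{lemma}

{\it Proof.} We have $\xi<A\le b_k/\omega^+$, so \eqref{ratios} gives $p_{k+1}(s)/p_k(s)\le-a-\beta\xi\le0$. Thus $\theta_s$ is at most the largest zero of $p_{k+1}$, which is at most $\gamma N$.

Suppose $\xi<0$. Then $a\ge0$, and $\sigma>c$ by Lemma \ref{small}. Hence
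\[ \xi=\sigma+a-kc>-\kappa c,\qquad -kc<a+\xi=kc-\sigma+2\xi<kc . \]
It remains to check that $\theta_s>kc$. Otherwise \eqref{omrec} gives $\omega_\kappa^+\le2c$ and $b_\kappa/\omega_\kappa^+<c$, so $b_\kappa<2c^2$. This contradicts $b_\kappa\ge\gamma N$ and \eqref{Nbig}.

Suppose $a<0$. Then $\xi>0$, so $0<kc+\xi=\sigma+a<\theta_s$ and $a+\xi\ge a+\beta\xi\ge0$. Further,
\[ kc-a-\xi=2\tilde a-\sigma=B-A . \]
If $\sigma\le2kc$, this is positive because $\tilde a>kc$. If $\sigma>2kc$, induction in \eqref{omrec} gives $\omega^+>\omega^-$, that is, $B>A$. \hfill$\Box$

\section{Positive definiteness of the Levenshtein-type polynomials}\label{s4}

By \eqref{two}, $f\in\mathcal K$ requires $\beta\ge0$ and $a+\beta\xi\ge0$. We shall prove the converse by applying Lemma \ref{termwise} to $R$ and to a multiple of $R$. Formula \eqref{Q1} reduces this to a comparison of the values of $\varphi_{i,j}$ at the two ends of $[\ell,s]$.

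\subsection{Comparison of the two endpoints}

Let $k\ge2$. For $0\le i\le\kappa$ and $0\le j\le k$, put
\begin{align*}
H_i^+&=\varphi_{i,\kappa-i}(s),& H_i^-&=(-1)^{\kappa-i}\varphi_{i,\kappa-i}(\ell),\\
G_j^+&=\varphi_{j,k-j}(s),& G_j^-&=(-1)^{k-j}\varphi_{j,k-j}(\ell).
\end{align*}
Identities \eqref{R1} and \eqref{R2} become
\begin{align}
G_{i+1}^\pm&=\gamma H_i^\pm\pm cG_i^\pm,\label{G}\\
(\theta^\pm\mp ic)H_i^\pm&=(N-\kappa)G_i^\pm+(\kappa-i)H_{i+1}^\pm+i\gamma H_{i-1}^\pm .\label{H}
\end{align}
We study the ratios $m_i^\pm=H_{i+1}^\pm/H_i^\pm$ for $i<\kappa$, and $u_i^\pm=(N-\kappa)G_i^\pm/H_i^\pm$. Note that $u_0^\pm=\omega^\pm$.

\begin{lemma}\label{logc}
Let $\theta_s\le\gamma N$. Then all $H_i^\pm$ and $G_i^\pm$ are positive, the sequences $m_i^\pm$ are nonincreasing, and the sequences $u_i^\pm$ are nondecreasing.
\end{lemma}

{\it Proof.} We begin with the point $s$. There $v_0,\dots,v_k$ are positive, hence so is $\varphi_{i,j}$ for $i+j\le k$. Put $\varrho_{i,j}=\varphi_{i,j+1}(s)/\varphi_{i,j}(s)$ and $\varrho_j=\varrho_{0,j}$. Then $\varrho_0=\theta_s/N\le\gamma$, and \eqref{rec} gives
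\[ (N-j)\varrho_j=\theta_s-jc-j\gamma/\varrho_{j-1}. \]
If $\gamma\ge\varrho_0\ge\dots\ge\varrho_{j-1}$, subtracting two consecutive equations yields
\[ (N-j)(\varrho_{j-1}-\varrho_j)\ge c+\gamma/\varrho_{j-1}-\varrho_{j-1}\ge0 . \]
So $\varrho_{0,j}$ is nonincreasing in $j$. By \eqref{R1}, $\varrho_{i+1,j}$ lies between $\varrho_{i,j+1}$ and $\varrho_{i,j}$. Induction on $i$ gives $\varrho_{i,j+1}\le\varrho_{i+1,j}\le\varrho_{i,j}$ for $i+j<\kappa$. The claims follow, because $u_i^+=(N-\kappa)\varrho_{i,\kappa-i}$ and $m_i^+=c+\gamma/\varrho_{i,\kappa-1-i}$.

At the point $\ell$ the value of $x$ is an integer. For $m\in\{\kappa,k\}$, the polynomial
\[ \E\Big[\prod_{i\le m}(y-\chi_i)\,\Big|\,x\Big]=\sum_{j=0}^m\binom mj(-1)^jv_j(\ell)\,y^{m-j} \]
is proportional to the $(N-m)$th derivative of $(y-\gamma)^x(y+1)^{N-x}$. By Rolle's theorem its zeros lie in $[-1,\gamma]$. Its coefficients are positive, since $\ell<t_{k,1}^{1,0}$. So it equals $\prod_{l\le m}(y+\eta_l)$ with $0<\eta_l\le1$. By \eqref{phi},
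\begin{align*}
\sum_{i=0}^m\binom mi(-1)^{m-i}\varphi_{i,m-i}(\ell)\,w^i
&=\sum_{j=0}^m\binom mj|v_j(\ell)|(1-cw)^j(\gamma w)^{m-j}\\
&=\prod_{l=1}^m\big(\eta_l+(\gamma-c\eta_l)w\big).
\end{align*}
Each factor has positive coefficients. Thus $(H_i^-)$ and $(G_i^-)$ are positive, and they are log-concave by Newton's inequalities. Finally, \eqref{G} gives $G_{i+1}^-/G_i^-=\gamma(N-\kappa)/u_i^--c$, so $u_i^-$ is nondecreasing. \hfill$\Box$\smallskip

From \eqref{H} with $i=0$ we get $\kappa m_0^\pm=\theta^\pm-\omega^\pm$. By \eqref{AB},
\begin{equation}\label{m0}
\kappa(m_0^++m_0^-)=(1-\tau)\Theta,\qquad \kappa(m_0^+-m_0^-)=(1-\tau)\sigma+2\tau\xi .
\end{equation}

\begin{lemma}\label{sturm}
Let $\theta_s\le\gamma N$ and $\xi\ge-\kappa c$. Then $m_i^+\ge m_i^-$ for $0\le i<\kappa$.
\end{lemma}

{\it Proof.} Divide \eqref{H}, taken at the index $i+1$, by $H_{i+1}^\pm$, and use \eqref{G}:
\[ (\kappa-1-i)\,m_{i+1}^\pm=\theta^\pm\mp(i+1)c-\frac{\gamma(N-\kappa+i+1)\pm cu_i^\pm}{m_i^\pm}. \]
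The left side is read as $0$ when $i=\kappa-1$. Subtracting the two equations gives
\begin{equation}\label{diff}
(\kappa-1-i)(m_{i+1}^+-m_{i+1}^-)=Z_i+\Gamma_i\Big(\frac1{m_i^-}-\frac1{m_i^+}\Big),
\end{equation}
where
\[ Z_i=\sigma-2(i+1)c-\frac{c(u_i^++u_i^-)}{m_i^+},\qquad \Gamma_i=\gamma(N-\kappa+i+1)-cu_i^- . \]
By Lemma \ref{logc}, $Z_i$ is nonincreasing. Also $\Gamma_i>0$, since $G_{i+1}^->0$.

Call $i$ bad if $m_i^+<m_i^-$. If $i$ is bad and $Z_i\le0$, then the right side of \eqref{diff} is negative. So $i<\kappa-1$, the index $i+1$ is bad, and $Z_{i+1}\le0$. This cannot continue indefinitely, so every bad index has $Z_i>0$. If $i\ge1$ is bad, then $Z_{i-1}>0$, and \eqref{diff} shows that $i-1$ is bad too. It is therefore enough to show that $0$ is not bad.

If it were, \eqref{m0} would give $\kappa m_0^+<(1-\tau)\Theta/2$. Since $u_0^++u_0^-=\tau\Theta$, the inequality $Z_0>0$ would imply $(1-\tau)\sigma>2\kappa c\tau$. Then $\kappa(m_0^+-m_0^-)>2\tau(\kappa c+\xi)\ge0$ by \eqref{m0}, a contradiction. \hfill$\Box$

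\subsection{The criterion}

\begin{theorem}\label{crit}
For an admissible triple, $f\in\mathcal K$ if and only if $\beta\ge0$ and $a+\beta\xi\ge0$.
\end{theorem}

{\it Proof.} Necessity follows from \eqref{two}. For $k=1$ we have $f=P$ and $\xi=0$, so sufficiency is clear from \eqref{P}. Let $k\ge2$ and assume both inequalities. By Lemma \ref{ineq}, Lemmas \ref{logc} and \ref{sturm} apply. By \eqref{Nbig}, all products below have degree less than $N$.

The polynomial $R$ vanishes at the interior nodes of \eqref{Q1}. Hence
\[ \Phi_R(i,\kappa-i)=U_i+(-1)^iV_i,\qquad U_i:=w_kR(s)H_i^+,\quad V_i:=w_0|R(\ell)|H_i^- . \]
These $U_i$ and $V_i$ are positive, and $V_i/U_i$ is nonincreasing by Lemma \ref{sturm}. Applying \eqref{Q1} to $\E[Rp_k]=0$ gives $U_0\omega^+=V_0\omega^-$. So $U_0=\lambda A$ and $V_0=\lambda B$, where $\lambda\Theta=\E[Rv_\kappa]=\kappa!\,\gamma^\kappa$. By \eqref{AB},
\begin{equation}\label{UV1}
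\kappa(U_1-V_1)=\lambda\big(A(\theta^+-\omega^+)-B(\theta^--\omega^-)\big)=\lambda\Theta\xi .
\end{equation}

If $a\ge0$ and $\xi\ge0$, it follows that $U_i\ge V_i$ for all $i\ge1$. Lemma \ref{termwise} with $m=\kappa$ puts $p_{k-1}R$, $p_kR$, and $p_{k+1}R$ in $\mathcal K$, and so $f\in\mathcal K$ by \eqref{P}.

From now on let $a<0$ or $\xi<0$. Put $\zeta=kc+\xi$ and $\widetilde R=(\theta-\zeta)R$. Since $(\theta-\zeta)p_k=p_{k+1}-\xi p_k+b_kp_{k-1}$, we have
\[ f=\beta\,p_k\widetilde R+(1-\beta)\,p_{k+1}R+(a+\beta\xi)\,p_kR . \]
By Lemma \ref{termwise} with $m=k$, it suffices to prove that $\Psi_i:=\Phi_W(i,k-i)\ge0$ for $0\le i\le k$, both for $W=R$ and for $W=\widetilde R$. Write $\Phi_i=\Phi_W(i,\kappa-i)$. By \eqref{R1},
\begin{equation}\label{Psi}
\Psi_{i+1}=\gamma\Phi_i+c\Psi_i=\gamma(\Phi_i+c\Phi_{i-1})+c^2\Psi_{i-1},
\end{equation}
the last form being valid for $i\ge1$. We also consider, for constants $C^\pm>0$, the inequality
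\begin{equation}\label{star}
C^+(U_i+cU_{i-1})\ge C^-(V_i-cV_{i-1}).
\end{equation}
If \eqref{star} holds for $i=1$, then it holds for $1\le i\le\kappa$. Indeed,
\[ \frac{V_i}{U_i}\cdot\frac{\max\{0,\,1-c/m_{i-1}^-\}}{1+c/m_{i-1}^+} \]
is nonincreasing in $i$ by Lemmas \ref{logc} and \ref{sturm}.

{\it The case $W=R$.} Here $\Psi_0=0$, and $\Phi_i>0$ for even $i$. For odd $i$, the inequality $\Phi_i+c\Phi_{i-1}\ge0$ is \eqref{star} with $C^\pm=1$. By \eqref{UV1}, for $i=1$ it reads $\lambda\Theta(\xi/\kappa+c)\ge0$, which is true. Now \eqref{Psi} gives $\Psi_i\ge0$ by induction.

{\it The case $W=\widetilde R$.} The numbers $C^+=\theta^+-\zeta$ and $C^-=\theta^-+\zeta$ are positive by Lemma \ref{ineq}, and \eqref{Q1} gives
\[ \Phi_i=C^+U_i-(-1)^iC^-V_i . \]
Put $X=C^+A$ and $Y=C^-B$. From \eqref{AB} and Lemma \ref{ineq},
\[ Y-X=kc\,\Theta,\qquad X+Y=\tfrac12\big(\Theta^2+k^2c^2-(a+\xi)^2\big)\ge\tfrac12\Theta^2 . \]
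We have $\Psi_0=k!\,\gamma^k$ and $\Phi_0=\lambda(X-Y)=-c\,k!\,\gamma^\kappa$, so $\Psi_1=0$. For odd $i$ we have $\Phi_i>0$.

Even indices $2\le i\le\kappa$ occur only for $k\ge3$, and then $\sigma>2c$ by Lemma \ref{small}. For them, the inequality $\Phi_i+c\Phi_{i-1}\ge0$ is \eqref{star}. For $i=1$, \eqref{star} says that $E:=X(m_0^++c)-Y(m_0^--c)\ge0$. By \eqref{m0},
\[ 2\kappa E=(X+Y)\big((1-\tau)\sigma+2\tau\xi+2\kappa c\big)-kc(1-\tau)\Theta^2 . \]
Since $\sigma>2c$ and $\xi\ge-\kappa c$, the factor multiplying $X+Y$ is at least $2kc(1-\tau)$. Hence $E\ge0$, and \eqref{Psi} again gives $\Psi_i\ge0$ by induction. \hfill$\Box$

\section{Bounding cardinalities and energies}\label{s5}

As in \cite{B}, let $g$ be the Hermite interpolant of $h$ at the zeros of $(t-s)f$, counted with multiplicity. We use Newton's formula in the manner of Cohn and Kumar \cite{CK}, together with the following case of \cite[Theorem 3.1]{CK}. If $P_0,P_1,\dots$ are the monic orthogonal polynomials of a positive measure and $y_1<\dots<y_m$ are the zeros of $P_m$, then for $j<m$ the product $\prod_{i\le j}(t-y_i)$ is a nonnegative combination of $P_0,\dots,P_j$. The new step is to compare $g$ with a second interpolant, in which $\ell$ is doubled instead of $s$.

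\begin{theorem}\label{equiv}
For an admissible triple, the following are equivalent:

{\rm(a)} $f_i\ge0$ for all $i\ge1$;

{\rm(b)} $g_i\ge0$ for all $i\ge1$ and every absolutely monotone $h$.

\noindent If $f\in F_\ge$, then
\begin{equation}\label{size}
\mathcal A_q(n,\ell,s)\le L_{2k}(n,\ell,s).
\end{equation}
If moreover $M=L_{2k}(n,\ell,s)$, then for every absolutely monotone $h$,
\begin{equation}\label{energy}
\mathcal E_h(n,M,\ell)\ge M^2\sum_{i=0}^k\rho_ih(\alpha_i).
\end{equation}
\end{theorem}

{\it Proof.} Let $\Lambda$ be the multiset of the $2k$ zeros of $f$, and let $\hat f$ be the multiple of $f$ that is monic in $t$. Let $g_\Lambda$ interpolate $h$ on $\Lambda$, and let $g^*$ interpolate $h$ on $\Lambda$ with $\ell$ doubled. In terms of divided differences,
\[ g=g_\Lambda+h[\Lambda,s]\hat f,\qquad g^*=g_\Lambda+h[\Lambda,\ell]\hat f, \]
and hence
\begin{equation}\label{gg}
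g=g^*+(s-\ell)\,h[\Lambda,\ell,s]\,\hat f .
\end{equation}
All divided differences of $h$ are nonnegative.

Put $\pi_j=\prod_{i<j}(t-\alpha_i)$. The cited theorem, applied to the measure $\tilde\nu$ from the proof of Lemma \ref{quad}, shows that $\pi_0,\dots,\pi_k\in\mathcal K$. The nodes of $g^*$ are $\alpha_0,\alpha_0,\dots,\alpha_{k-1},\alpha_{k-1},\alpha_k$. So Newton's formula writes $g^*$ as a nonnegative combination of the products $\pi_j^2$ for $j\le k$ and $\pi_j\pi_{j+1}$ for $j<k$. Thus $g^*$ always has nonnegative Krawtchouk coefficients, and \eqref{gg} shows that (a) implies (b).

Conversely, take $h(t)=e^{mt}$ and let $m\to\infty$. The coefficients of $g_\Lambda$ are $O(e^{ms})$, while $h[\Lambda,s]$ is asymptotic to a positive multiple of $me^{ms}$. So $g/h[\Lambda,s]\to\hat f$, and (b) implies (a).

Now let $f\in F_\ge$. Since $f\le0$ on $[\ell,s]$, \eqref{LP1} gives \eqref{size}. On $[\ell,1)$ we have $h(t)-g(t)=h[\Lambda,s,t]\,(t-s)\hat f(t)\ge0$, so \eqref{LP2} applies to $g$. By \eqref{Q2} with $\rho_{k+1}=1/M$, its value is the right side of \eqref{energy}. \hfill$\Box$\smallskip

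Condition \eqref{Krein} implies $f\in F_>$, as shown in \cite{B}, so Theorem \ref{equiv} already contains the bounds of \cite[Theorem 5.2]{B}. Combining it with Theorem \ref{crit} gives our main result.

\begin{theorem}\label{main}
Let $q\ge2$, $k\ge1$, $\ell\in T_n$, and $s<1$ satisfy
\[ -1<\ell<t_{k,1}^{1,0},\qquad t_{k,k}^{1,0}<s\le t_{k,k}^{1,\ell}, \]
and let $a,\beta,\xi$ be given by \eqref{param}. If
\begin{equation}\label{C}
a+\beta\xi\ge0,
\end{equation}
then $f\in F_>$, the size bound \eqref{size} holds, and the energy bound \eqref{energy} holds for $M=L_{2k}(n,\ell,s)$ and every absolutely monotone $h$. Inequality \eqref{C} is automatically satisfied in each of the following cases:

{\rm(i)} $\ell\le t_{k+1,1}^{1,0}$;

{\rm(ii)} $q(d+D)\ge2n(q-1)-q+4$, which for $q=2$ reads $d+D\ge n+1$.
\end{theorem}

{\it Proof.} The upper bound on $s$ means that $\beta\ge0$. So Theorem \ref{crit} gives $f\in\mathcal K$, hence $f\in F_>$, and Theorem \ref{equiv} applies.

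In case (i) we have $p_{k+1}(\ell)/p_k(\ell)\le0$, and \eqref{ratios} gives $a\ge\beta b_k/\omega^-\ge\beta B$. Since $\xi=\theta^+-B$, we obtain $a+\beta\xi\ge\beta\theta^+\ge0$. Case (ii) says that $\sigma\le c$, and Lemma \ref{small} applies. \hfill$\Box$

\begin{remark}
As in \cite{B}, the positivity of the weights in \eqref{Q2} shows that no polynomial of degree at most $2k$ does better in \eqref{LP1} or \eqref{LP2}. Since $f\in F_>$, a code attaining \eqref{size} is an orthogonal array of strength $2k$ with inner products among the $\alpha_i$. By \eqref{LP2}, it then attains \eqref{energy} too.
\end{remark}

\section{On the sharpness of the criterion}\label{s6}

Theorem \ref{crit} is exact for the cone $\mathcal K$, but \eqref{LP1} only requires $f\in F_\ge$. We now show how little is lost.

Let $\beta(j)$ be the value of $\beta$ for the pair $(\ell+2j/n,\,s+2j/n)$, that is, after shifting $x$ by $j$. We consider only shifts for which the pair still encloses the zeros $z_1,\dots,z_k$ of $p_k$ (taken in the variable $\theta$). This is all that \eqref{Q1} and \eqref{two} require. We have $p_{k-1}/p_k=\sum_i\varepsilon_i/(\theta-z_i)$ with $\varepsilon_i>0$, so
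\begin{equation}\label{convex}
\frac1{1-\beta(j)}=\frac{b_k}{\Theta}\sum_{i=1}^k\varepsilon_i\Big(\frac1{\theta_s+qj-z_i}+\frac1{z_i-\theta_\ell-qj}\Big).
\end{equation}
This is a strictly convex function of $j$.

Every monic $W$ of degree $k-1$ satisfies
\begin{equation}\label{var}
\E[(\theta-\theta_\ell)(\theta-\theta_s)W^2]\le\E f=\beta\|p_k\|^2,
\end{equation}
with equality only for $W=R$. To see this, write $W=R+T$. The cross term vanishes by \eqref{P}, and the $T^2$ term is negative for $T\ne0$ by \eqref{Q1}.

Conditioning on one of the $n$ coordinates gives $f_1=(n\gamma/q)\,\E[f(x+1)-f(x)]$. Applying \eqref{var} to the shifted pair, we obtain
\begin{equation}\label{f1}
f_1\le\frac{n\gamma}{q}\,\|p_k\|^2\big(\beta(-1)-\beta(0)\big),
\end{equation}
with equality only if $R(x+1)$ is the polynomial $R$ of the shifted pair.

\begin{theorem}\label{binary}
Let $q=2$, $k\ge2$, and let $(k,\ell,s)$ be admissible with $s\in T_n$ and $\beta\ge0$. Then $f\in F_\ge$ if and only if $d+D\ge n+1$.
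\end{theorem}

{\it Proof.} Sufficiency is Theorem \ref{main}(ii). Suppose that $f\in F_\ge$ and $d+D\le n$, so that $\sigma\ge2$. Here $p_j$ is even or odd in $\theta$, and $\theta_s-2\ge\theta^-$. Hence the shift by $-1$ is allowed, and it replaces $\sigma$ by $\sigma-4$.

By symmetry and \eqref{convex}, for fixed $\Theta$ the number $\beta$ is a strictly increasing function of $|\sigma|$. So $f_1\ge0$ forces $\sigma=2$ and equality in \eqref{f1}. The shifted pair is then the mirror image of the original one, whence $R(\theta+2)=\pm R(-\theta)$.

Since $\theta=nt+1$ and $\ell=-s$, the polynomial $P$ is even or odd in $t$. So one of its Krawtchouk coefficients $P_0$, $P_1$ vanishes. But $P_1=r_1P_0$ by \eqref{pj} and \eqref{P}, because $k\ge2$. Thus $P_0=0$, and \eqref{Q2} gives $\rho_{k+1}=0$ and $f_0=0$, a contradiction. \hfill$\Box$

\begin{theorem}\label{near}
Let $q\ge2$, $k\ge2$, and let $(k,\ell,s)$ be admissible with $\beta\ge0$ and $a+\beta\xi<0$. If $j\ge1$ is an integer and $(k,\ell+2j/n,\,s+2j/n)$ is admissible, then the polynomial $f$ of the latter triple has $f_1<0$.
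\end{theorem}

{\it Proof.} It suffices to prove that $\beta(1)>\beta(0)$. Indeed, \eqref{convex} then gives $\beta(j)>\beta(j-1)$, and \eqref{f1} applies.

Let $\E'W$ be the mean of $W(x'-1)$, where $x'$ is binomial with parameters $n$ and $1/q$. Put $y=q(x+1)=\theta+N+q$. Then
\[ \E'W=\frac1q\,\E W+\frac\gamma q\,\E[W(x-1)],\qquad \E'[yW]=n\,\E W . \]
Let $y_\ell,y_s>0$ be the values of $y$ at $\ell$ and $s$. Applying $\E'$ to $P^2=(y-y_\ell)(y-y_s)f$ gives
\[ y_\ell y_s(\E'f-\E f)=\E'P^2-n\,\E[\theta f]+\big(\theta^+\theta^--\gamma(\sigma+N+q)\big)\E f . \]
We estimate the three terms on the right.

Monic orthogonal polynomials minimize the norm, so $\E'P^2\ge(k+1)\gamma n\|p_k\|^2$. The second term is positive by \eqref{two}. At $\theta=-\gamma$ we have $p_2=\gamma(\gamma+c-N)<0$ by \eqref{Nbig}, so $\theta^->\gamma$. The factor in front of $\E f$ is therefore at least $-\gamma n$. As $0\le\E f<\|p_k\|^2$, the right side is positive.

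Thus $\E[f(x-1)]>\E f$, and \eqref{var} for the pair shifted by $1$ yields $\beta(1)>\beta(0)$. \hfill$\Box$\smallskip

Consequently, for fixed $n$, $q$, $k\ge2$, and $D-d$, at most one pair of integers $(d,D)$ in the range of Theorem \ref{main} has $f\in F_\ge$ without satisfying \eqref{C}. Theorem \ref{equiv} still covers such a pair, once the coefficients of $f$ have been computed. We do not know whether $f_1\ge0$ alone characterizes $f\in F_\ge$ in this range when $q\ge3$.

We conclude by showing that \eqref{Krein} is far from sharp.

\begin{theorem}\label{empty}
Fix $q\ge2$ and $k\ge4$. For all sufficiently large $n$, no pair $(\ell,s)$ satisfies the hypotheses of \cite[Theorem 5.2]{B}.
\end{theorem}

{\it Proof.} Suppose that they hold along a sequence $n\to\infty$. They imply that the $Q_j^{1,\ell}$, $j\le k$, have positive leading coefficients \cite[Theorem 4.2]{B}. Put $\varrho=p_{k+1}(\ell)/p_k(\ell)$, which is positive by \eqref{window}. Condition \eqref{Krein} for $(i,j)=(k,0)$ says that $p_{k+1}-\varrho p_k\in F_>$, so $\varrho<k+1$ by \eqref{pj}.

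By \eqref{rec}, as a function of $\theta/\sqrt{b_1}$, the polynomial $b_1^{-j/2}p_j$ tends to the monic Hermite polynomial $He_j$. Since $\varrho$ is bounded, \eqref{window} forces $\theta^-/\sqrt{b_1}\to\eta$, the largest zero of $He_{k+1}$. From $b_k/\omega^-=\theta^-+kc+\varrho$ we get $\omega^-/\sqrt{b_1}\to k/\eta$.

Now $(t-\ell)Q_{k-1}^{1,\ell}$ is proportional to $p_k+\omega^-p_{k-1}$. Hence the $\theta$-zeros of $(t-\ell)(Q_{k-1}^{1,\ell})^2$ have sum
\[ \theta^--2\omega^-+O(1)=\big(\eta-2k/\eta+o(1)\big)\sqrt{b_1}. \]
The last $4\times4$ block of the Jacobi matrix of $He_{k+1}$ has characteristic polynomial $y^4-3(k-1)y^2+k(k-2)$. At $y^2=2k$ this equals $k(4-k)\le0$. By strict interlacing, $\eta^2>2k$, so the sum above tends to $+\infty$.

The $\theta$-zeros of $Q_{2k-1}$ have bounded sum. So the coefficient of $Q_{2k-2}$ in $(t-\ell)(Q_{k-1}^{1,\ell})^2$ is eventually negative, contrary to \eqref{Krein}. \hfill$\Box$

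\section{Examples}\label{s7}

\begin{example}[The Krein condition cannot simply be deleted]\rm
The $77$ blocks of the Steiner system $S(3,6,22)$ form a binary code of length $22$ with distances $8$ and $12$. For $k=1$ we have $\theta_\ell=-1$, $\theta_s=7$, $a=-6$, $\beta=2/3$, and $\xi=0$. All hypotheses of \cite[Theorem 5.2]{B} other than \eqref{Krein} hold, yet \eqref{L} gives $L_2=38.4<77$.
\end{example}

\begin{example}[Parameters in \eqref{window} for which \eqref{Krein} fails]\rm
Let $q=2$, $n=101$, $d=38$, $D=64$, and $k=4$. Then $\theta^\pm=26$, $\omega^\pm=114/13$, $a=\xi=0$, and $\beta b_4=160$. Theorem \ref{main} bounds the size of such codes by
\[ \frac{S_5+8S_3}{9}=9\,426\,432 . \]
The Levenshtein bound for the same $n$ and $d$ exceeds $2.12\cdot10^7$.

Let $q=3$, $n=31$, $d=15$, $D=26$, and $k=3$. Then $\theta_\ell=-15$, $\theta_s=18$, $a=\xi=108/83$, and $\beta b_3=3780/83$. Neither (i) nor (ii) holds, but \eqref{C} does. We obtain the bound $109\,549$, against Levenshtein's $215\,093$.

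In both cases $p_{k+1}(\ell)/p_k(\ell)>k+1$, so \eqref{Krein} fails for $(i,j)=(k,0)$.
\end{example}

\begin{example}[Attaining codes]\rm
The binary $[23,11,8]$ and $[22,10,8]$ codes derived from the Golay code have $D=16$. It is noted in \cite{B} that their sizes equal $L_4$. They lie outside \eqref{window}, since $\ell=t_{3,1}^{1,0}$ for the first and $\ell<t_{3,1}^{1,0}$ for the second. Both are covered by Theorem \ref{main}(i), with $\beta=0$ and with $a=0$ and $a=3$, respectively. Formula \eqref{L} gives $2^{11}$ and $2^{10}$.
\end{example}

\end{document}
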